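\documentclass[12pt,aps]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\kp}{k_\parallel}

\begin{document}

\title{Kinetic equations for mixing fermions and CP-violating sources
       to all orders in gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain kinetic equations for any number of mixing Dirac fermions at a
planar bubble wall without expanding in gradients, in the mixing or in the
damping. We work at first order in the wall velocity, with self-energies that
may depend on flavor, chirality, energy and parallel momentum. The
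Kadanoff-Baym equations then reduce exactly to matrix Riccati equations, which
replace the mass shell constraints, and Boltzmann-like equations for density
matrices with a local source. Flavor oscillations, the semiclassical force,
thin wall reflection and the resonant insertion source are limits of this one
system. Next, we prove an error bound for the gradient expansion above
threshold which is uniform in the mass splittings and the damping rates, and a
nonperturbative upper bound on the source. For charginos we calculate the
integrated vector and axial sources at second order in the Higgs fields for
an arbitrary wall profile. The axial source does not depend on the shape of
the wall. The resonance of the vector source grows only logarithmically with
the mean free path once this exceeds the wall thickness.
\end{abstract}

\maketitle

\section{Introduction}

In many models of electroweak baryogenesis the CP-violating charge is produced
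by fermions whose flavors mix inside the bubble wall. The charginos of the
Minimal Supersymmetric Standard Model (MSSM) are the standard example. The
form of the source is still debated, and a recent review~\cite{Review} names
its derivation with thermal and flavor effects included as an open problem.

The system in question consists of $N$ Dirac fermions with the Lagrangian
\be
 {\cal L} = i\bar\psi\gamma^\mu\partial_\mu\psi
   - \bar\psi_L m\psi_R - \bar\psi_R m^\dagger\psi_L + {\cal L}_{\rm int}\,,
\ee
where ${\cal L}_{\rm int}$ couples them to the plasma. In the wall frame
$m=m(z)$ is a complex matrix, which we take to be bounded and to have a
bounded derivative. The problem has four lengths: the wall thickness $L_w$,
the de Broglie wavelength, the oscillation length and the mean free path.

Konstandin, Prokopec and Schmidt~\cite{KPS} derived flavor covariant kinetic
equations for this system from the Kadanoff-Baym equations, and showed that
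flavor oscillations give a CP-violating source at first order in gradients
(see also~\cite{KPSS}). This is one order below the semiclassical
force~\cite{CJK,KPSW}. Their equations hold at tree level and are solved in a
gradient expansion, with a constant, flavor blind damping rate added by hand.
They also observed that oscillations could spoil the expansion unless
$|m_i^2-m_j^2|\ll k_z^2$, and left its range of validity open.

Later work has lifted some of these restrictions at the price of others.
Refs.~\cite{CLRT,CLT} treat oscillations together with collisions, for scalars
and at leading order in gradients. Flavor coherent equations for fermions were
developed in~\cite{Fidler}, mainly for time dependent masses.
Refs.~\cite{Kainulainen,EMT} include thermal self-energies in the
semiclassical force, but drop flavor coherence. Ref.~\cite{Carena} resums the
local mass matrix at first order in gradients. The most recent
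resummation~\cite{Ning} keeps unequal widths for two scalars or one Dirac
fermion, and requires $L_w$ to be large compared with the mean free path.
The insertion method~\cite{Riotto,LCR}, whose interpretation has been
questioned~\cite{Kainulainen,PVW}, and the calculations of damped
reflection~\cite{HuetSather,HuetNelson} expand in the Higgs fields. Exact
Wightman functions are known for one flavor with a time dependent kink
mass~\cite{PSW,JKK}.

Here we derive kinetic equations, Eqs.~(\ref{riccati}) and~(\ref{kinetic}),
which assume no ordering of the four lengths and allow for arbitrary mixing
and flavor dependent damping. Our tools come from nonequilibrium
superconductivity, namely the Riccati amplitudes of
Refs.~\cite{Nagato,SchopohlMaki}, and the associated distribution functions
and subtraction of a reference state as formulated by
Eschrig~\cite{Eschrig}. They can be used here because the Dirac operator at a
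planar wall has exactly the form of the Andreev operator, and because the
motion of the wall turns out to give a local source. The resulting equations
allow us to settle the validity of the gradient expansion above threshold,
Eq.~(\ref{error}), to bound the source, Eq.~(\ref{bound}), and to find the
chargino sources for any wall thickness, Eqs.~(\ref{JV}--\ref{JVtanh}).

Two limitations remain. We linearize in the wall velocity $v_w$ and in the
chemical potentials, and we take the retarded self-energy to be independent of
$z$ and $k_z$. The latter assumption includes the damping of Ref.~\cite{KPS},
and it permits any dependence of the damping rates on energy. The word
`exact' below always refers to this setting.

\section{Transformation to Forward and Backward Components}
\label{sec:setup}

We fix the wall frame energy $k_0$ and the parallel momentum, which we rotate
into the $x$-direction. According to the sign of $\gamma^0\gamma^3$ we group
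the spinor components into
$\psi_+=(\psi_{R\uparrow},\psi_{L\downarrow})$ and
$\psi_-=(\psi_{R\downarrow},\psi_{L\uparrow})$. The equations
$(k_0-\vec\sigma\cdot\vec k)\psi_R=m^\dagger\psi_L$ and
$(k_0+\vec\sigma\cdot\vec k)\psi_L=m\psi_R$ then correspond to the Hamiltonian
\be
 H=\tau^3\hat k_z+\tau^1\Delta(z)\,,\qquad
 \Delta=\begin{pmatrix}\kp & m^\dagger\\ m & -\kp\end{pmatrix},\qquad
 \hat k_z=-i\partial_z\,.
\ee
The Pauli matrices $\tau^i$ act on the index $\pm$. A second set $\rho^i$ acts
on the chirality blocks of the hermitean $2N\times2N$ matrix $\Delta$.
With the self-energy included, the inverse retarded propagator is
\be
 \cD=\Omega-H\,,\qquad \Omega=k_0-V+\frac i2\Gamma\,,\qquad
 \Gamma\geq\Gamma_0>0\,.
\ee
The thermal energy shift $V$ and the damping rate $\Gamma$ are hermitean
matrices in flavor space. They may differ between the chiralities and depend
on $k_0$ and $\kp$, and they need not commute with $\Delta$. We write
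$\|\cdot\|$ for the operator norm, $\bar\Delta=\sup_z\|\Delta\|$, and a prime
for $\partial_z$.

Since $\Gamma$ is positive, $\cD$ has a bounded inverse $G$, and the spectral
function is
\be
 {\cal A}=i(G-G^\dagger)=G\Gamma G^\dagger=G^\dagger\Gamma G\,.
\label{spectral}
\ee
Let $g(z,y)$ be the Wightman function
$\langle\psi^\dagger(y)\psi(z)\rangle$, regarded as a matrix. Its stationary
Kadanoff-Baym equation and the unique solution are
\be
 \cD g=\sigma G^\dagger\,,\qquad g=G\sigma G^\dagger\,,
\label{KB}
\ee
where $\sigma$ is the Wightman self-energy. For a plasma which streams through
the wall with velocity $v_w$, the Kubo-Martin-Schwinger relation gives
\be
 \sigma=\Gamma\nu\,,\qquad
 \nu=n_0-\dot n_0\,\big(v_w\hat k_z+\mu(z)\big)\,,\qquad
 n_0=\frac1{{\rm e}^{k_0/T}+1}\,,\quad \dot n_0=\frac{dn_0}{dk_0}\,.
\ee
The matrix of chemical potentials $\mu$ commutes with $V$, $\Gamma$ and
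$\rho^3$.

From $\cD\nu-\nu\cD^\dagger=i\Gamma\nu-[H,\nu]$ and Eq.~(\ref{KB}) we get
\be
 g=i(G\nu-\nu G^\dagger)+\delta g\,,\qquad \delta g=GFG^\dagger\,,
\label{split}
\ee
with
\be
 F=i[\nu,H]=-\dot n_0\big(\tau^1Y-\tau^3\mu'\big)\,,\qquad
 Y=v_w\Delta'+i[\mu,\Delta]\,.
\label{F}
\ee
Unlike $\sigma$, the matrix $F(z)$ contains no operator $\hat k_z$. This is
the property that will close the kinetic equations. Note also that $F$ is
already of first order, so that the ${\cal O}(v_w)$ corrections to $V$ and
$\Gamma$ from the boost to the wall frame do not affect $\delta g$.

To see the meaning of $\delta g$, let $Q$ be a constant charge matrix which
commutes with $V$, $\Gamma$ and $\rho^3$. We subtract from the first equation
in~(\ref{KB}) its adjoint and trace with $Q$ at coincident points. This gives
\be
 \partial_z\tr(Q\tau^3g)=i\,\tr\big([\tau^1\Delta,Q]\,g\big)-C_Q\,,\qquad
 C_Q=\tr\,Q\big[\Gamma g-i(G\sigma-\sigma G^\dagger)\big]\,.
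\label{balance}
\ee
The first term of~(\ref{split}) cancels in $C_Q$ by cyclicity of the trace.
Hence the rate at which collisions pass the charge to the plasma is
\be
 C_Q(z)=\tr\big[Q\Gamma\,\delta g(z,z)\big]\,.
\label{CQ}
\ee

\section{Constraint equations}
\label{sec:constraint}

In Wigner space the constraints cease to be algebraic beyond leading
order~\cite{KPS}. We replace them by equations for two $2N\times2N$ matrices,
\be
 \pm\,r_\pm'=i\big(\{\Omega,r_\pm\}-\Delta-r_\pm\Delta r_\pm\big)\,.
\label{riccati}
\ee
Physically, $r_+(z)$ and $r_-(z)$ are the reflection amplitudes of the half
spaces below and above $z$. We also define
\be
 K_\pm=\Omega-r_\pm\Delta\,,\qquad \cN_\pm=1-r_\pm r_\pm^\dagger\,,\qquad
 B_+=(1,r_+)\,,\qquad B_-=(r_-,1)\,,
\ee
and the propagators $U_\pm(z,y)$ by $\pm\partial_zU_\pm=iK_\pm(z)U_\pm$,
$U_\pm(y,y)=1$. The two signs are related by $z\to-z$,
$\psi_+\leftrightarrow\psi_-$. Whenever the index is omitted we mean the upper
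sign.

With $W=\Omega-\tau^1\Delta$, Eq.~(\ref{riccati}) is equivalent to
\be
 B'=iKB-iBW\tau^3\,.
\label{Bprime}
\ee
In terms of $\nabla X\equiv X'-iKX+iXK^\dagger$ this implies, for any matrix
$O(z)$,
\be
 \nabla(BOB^\dagger)=B\big(O'-iW\tau^3O+iO\tau^3W^\dagger\big)B^\dagger\,.
\label{master}
\ee
The choice $O=\tau^3$ gives
\be
 \nabla\cN=\Gamma+r\Gamma r^\dagger\,.
\label{Neq}
\ee

We now show that~(\ref{riccati}) has a stable solution without poles. Let
$x=\|r\|\leq1$, and let $e_1,e_2$ be unit vectors with $re_2=xe_1$ and
$r^\dagger e_1=xe_2$. Then
\be
 \Re\,e_1^\dagger r'e_2
 =-\frac x2\big(e_1^\dagger\Gamma e_1+e_2^\dagger\Gamma e_2\big)
  +(1-x^2)\,\Im\,e_1^\dagger\Delta e_2
 \leq-\Gamma_0x+\bar\Delta(1-x^2)\,.
\ee
The right derivative of $\|r\|$ is the maximum of the left hand side over such
pairs. A solution therefore never leaves the ball
\be
 \|r\|\leq x_*<1\,,\qquad \Gamma_0x_*=\bar\Delta(1-x_*^2)\,.
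\label{ball}
\ee
Next, for $y\leq z$ set $P(y)=U(z,y)\cN(y)U(z,y)^\dagger$. By~(\ref{Neq}) we
have $\partial_yP\geq\Gamma_0UU^\dagger\geq\Gamma_0P$. Since $P(z)\leq1$ and
$\cN\geq1-x_*^2$, it follows that
\be
 \|U(z,y)\|^2\leq\frac{{\rm e}^{-\Gamma_0(z-y)}}{1-x_*^2}\,.
\label{Ubound}
\ee
The difference $d=r_1-r_2$ of two solutions in the ball obeys
$d'=i(\Omega-r_1\Delta)d+id(\Omega-\Delta r_2)$. The propagator acting from
the right also satisfies~(\ref{Ubound}), because $r_2^T$
solves~(\ref{riccati}) with $\Omega^T$ and $\Delta^T$. Thus
$\|d(z)\|\leq{\rm e}^{-\Gamma_0(z-y)}\|d(y)\|/(1-x_*^2)$. Solutions started in
the ball at $y\to-\infty$ consequently converge to a single solution, the only
one that lies in the ball for all $z$. This is the solution we use.

\section{Kinetic Equations to All Orders}
\label{sec:kinetic}

Consider $\cD\psi=\eta$, that is $\tau^3\psi'=iW\psi-i\eta$, with square
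integrable $\psi$ and $\eta$, and introduce
\be
 \begin{pmatrix}a_+\\a_-\end{pmatrix}=Z\psi\,,\qquad
 Z=\begin{pmatrix}1&-r_+\\-r_-&1\end{pmatrix}.
\ee
The matrix $Z$ is invertible by~(\ref{ball}). Since $a_+=B_+\tau^3\psi$,
Eq.~(\ref{Bprime}) and its mirror image decouple the Dirac equation,
\be
 \pm\,a_\pm'=iK_\pm a_\pm-iB_\pm\eta\,.
\label{aeq}
\ee
We integrate from $\mp\infty$, where the boundary terms vanish
by~(\ref{Ubound}), and find
\be
 G(z,y)=-iZ^{-1}(z)
 \begin{pmatrix}\theta(z-y)\,U_+(z,y)B_+(y)\\
                \theta(y-z)\,U_-(z,y)B_-(y)\end{pmatrix}.
\label{G}
\ee
Now insert this into $\delta g(z,z)=\int dy\,G(z,y)F(y)G(z,y)^\dagger$. The
two step functions have disjoint support, so the cross terms vanish,
\be
 \delta g(z,z)=Z^{-1}\begin{pmatrix}X_+&0\\0&X_-\end{pmatrix}
               (Z^{-1})^\dagger\,,\qquad
 X_\pm=\int_{\pm(z-y)>0}\!\!dy\;U_\pm B_\pm FB_\pm^\dagger U_\pm^\dagger\,.
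\label{reconstruct}
\ee
Differentiating the integrals gives
\be
 \pm X_\pm'-iK_\pm X_\pm+iX_\pm K_\pm^\dagger=B_\pm FB_\pm^\dagger\,.
\label{Xeq}
\ee

To separate oscillation from damping we introduce the density matrices
$f_\pm=\cN_\pm^{-1/2}X_\pm\cN_\pm^{-1/2}$. This replaces $K_\pm$
in~(\ref{Xeq}) by
\be
 \cN_\pm^{-1/2}K_\pm\cN_\pm^{1/2}\mp i\big(\cN_\pm^{-1/2}\big)'\cN_\pm^{1/2}
 \equiv\cK_\pm+\frac i2\cR_\pm\,,
\ee
where $\cK_\pm$ and $\cR_\pm$ are hermitean. Eq.~(\ref{Neq}) is the special
case $f=1$, $F=\Gamma$, and it shows that
\be
 \cR_\pm=\cN_\pm^{-1/2}\big(\Gamma+r_\pm\Gamma r_\pm^\dagger\big)
         \cN_\pm^{-1/2}\geq\Gamma_0\,.
\ee
With~(\ref{F}) we arrive at our main result,
\bea
 &&\pm f_\pm'-i[\cK_\pm,f_\pm]+\frac12\{\cR_\pm,f_\pm\}
\nn\\
 &&\qquad=-\dot n_0\,\cN_\pm^{-1/2}\Big(r_\pm Y+Yr_\pm^\dagger
    \mp\big(\mu'-r_\pm\mu'r_\pm^\dagger\big)\Big)\cN_\pm^{-1/2}\,.
\label{kinetic}
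\eea
The bounded solution is unique, and it determines $\delta g(z,z)$
through~(\ref{reconstruct}).

Eq.~(\ref{kinetic}) has the flow, oscillation and damping terms of a Boltzmann
equation for a density matrix, although no quasiparticle approximation has
been made. All orders in gradients are contained in $r_\pm$. We have not
diagonalized the mass matrix, and all matrices transform by conjugation under
constant flavor rotations. Level crossings and classical turning points
therefore need no special treatment. For $v_w=\mu=0$ the source vanishes
identically, as thermal equilibrium requires.

\section{Kinetic Equations in Gradient Expansion}
\label{sec:gradient}

The gradient expansion of~(\ref{riccati}) is
$r_\pm\sim\sum_j(\pm1)^jr^{(j)}$, where
\be
 \{\Omega,r^{(0)}\}=\Delta+r^{(0)}\Delta r^{(0)}\,,\qquad
 \cL r^{(j)}=-i\,r^{(j-1)\prime}+\sum_{a=1}^{j-1}r^{(a)}\Delta r^{(j-a)}\,,
\label{recursion}
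\ee
and $\cL X=\{\Omega,X\}-r^{(0)}\Delta X-X\Delta r^{(0)}$.

Let us first neglect the self-energy and take $k_0>\bar\Delta$. Then
\be
 r^{(0)}=\frac{\Delta}{k_0+\kappa}\,,\qquad
 \kappa=(k_0^2-\Delta^2)^{1/2}\,,\qquad
 \cK^{(0)}=\kappa\,,\qquad \cL=\{\kappa,\cdot\,\}\,.
\ee
The eigenvalues of $\kappa$ are $\kappa_i=(\tilde k_0^2-m_i^2)^{1/2}$, with
$\tilde k_0^2=k_0^2-\kp^2$. The element $f_{ij}$ oscillates with the wave
number $\kappa_i-\kappa_j=-(m_i^2-m_j^2)/(2k_z)$, where
$k_z=(\kappa_i+\kappa_j)/2$ satisfies
\be
 \tilde k_0^2-k_z^2-\frac{m_i^2+m_j^2}2-\frac{(m_i^2-m_j^2)^2}{16k_z^2}=0\,.
\ee
These are the oscillation rate and the off-diagonal shell of Ref.~\cite{KPS}.
The recursion~(\ref{recursion}) divides only by the sums $\kappa_i+\kappa_j$,
and it never differentiates an oscillating phase.

This observation can be turned into a bound, with the self-energy restored.
Consider a mode above all mass thresholds,
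\be
 k_0-V\geq\omega_0>\bar\Delta\,,\qquad
 \kappa_0=(\omega_0^2-\bar\Delta^2)^{1/2}\,.
\label{gap}
\ee
(Negative energies are treated in the same way.) Fix an order $l\geq1$, and
characterize the shape of the wall by constants $c_j$ such that
\be
 \sup_z\|\partial_z^jm\|\leq\frac{c_j\bar\Delta}{L_w^j}\,,\qquad
 \int dz\,\|\partial_z^jm\|\leq\frac{c_j\bar\Delta}{L_w^{j-1}}\,,\qquad
 j=1,\dots,l+1\,.
\label{shape}
\ee
Let $\delta g_l$ be the result of~(\ref{reconstruct}) when $r_\pm$ are
truncated after order $l$. We prove in Appendix~\ref{app:error} that, for
$\kappa_0L_w\geq c$,
\be
 \sup_z\big\|\delta g(z,z)-\delta g_l(z,z)\big\|
 \leq\frac{c}{(\kappa_0L_w)^l}\int dy\,\|F(y)\|\,,
\label{error}
\ee
where $c$ depends only on $l$, $\bar\Delta/\omega_0$ and the $c_j$. The
integral on the right is the natural size of $\delta g$ without damping.

The constant does not depend on $\Gamma$, on $N$ or on the mass splittings.
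For these modes the condition $|m_i^2-m_j^2|\ll k_z^2$ of Ref.~\cite{KPS} is
thus unnecessary, and decoherence is not needed to remove it. Nor is a lower
bound on the splittings or on $\Gamma L_w$ required. For modes which
violate~(\ref{gap}), Eq.~(\ref{riccati}) should be integrated as it stands.

\subsection{Reduction to the semiclassical limit}

The source in~(\ref{kinetic}) does not look like the semiclassical force. To
relate the two we set $V=\mu=0$ and take $\Gamma$ proportional to unity. Then
\be
 F=\xi\,\tau^1\Delta'\,,\qquad \xi\equiv-v_w\dot n_0\,.
\ee
For $O=W_h\equiv k_0-\tau^1\Delta$, Eq.~(\ref{master}) gives
$\nabla(BW_hB^\dagger)=-B\tau^1\Delta'B^\dagger+k_0\Gamma\cN$, so that
$\nabla(X+\xi BW_hB^\dagger)=\xi k_0\Gamma\cN$. We define
\be
 \Pi=k_0\,\frac{1-rr^\dagger}{1+rr^\dagger}=k_0\Gamma\,\cR^{-1}\,,\qquad
 \tilde f=f+\xi\big(\cN^{-1/2}BW_hB^\dagger\cN^{-1/2}-\Pi\big)\,,
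\label{shift}
\ee
and obtain, still to all orders in gradients,
\be
 \tilde f'-i[\cK,\tilde f]+\frac{k_0\Gamma}2\{\Pi^{-1},\tilde f\}
 =v_w\dot n_0\,\big(\Pi'-i[\cK,\Pi]\big)\,.
\label{force}
\ee
The matrix $\Pi$ generalizes the kinetic momentum of Ref.~\cite{CJK}. Its
covariant derivative is the exact counterpart of the semiclassical force for
mixing fermions.

As a check we take one flavor, $m=|m|{\rm e}^{i\theta}$, and neglect $\Gamma$
in $r$. Then $\Delta=\vec d\cdot\vec\rho$ with $\vec d=(\Re m,\Im m,\kp)$, and
$r^{(1)}=-ir^{(0)\prime}/(2\kappa)$. To first order,
\be
 rr^\dagger=\frac{k_0-\kappa}{k_0+\kappa}
   -\frac{(\vec d\times\vec d\,')\cdot\vec\rho}{\kappa(k_0+\kappa)^2}\,,
 \qquad
 \Pi=\kappa+\frac{(\vec d\times\vec d\,')\cdot\vec\rho}{2\kappa k_0}\,.
\ee
The right hand side of~(\ref{master}) vanishes at $\Gamma=0$ for
$O=(k_0\rho^3-\kp\tau^1)/\tilde k_0$, because $\{\Delta,\rho^3\}=2\kp$. Thus
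$\hat s=\cN^{-1/2}BOB^\dagger\cN^{-1/2}$ is the conserved spin. It is
traceless, and at lowest order it equals $(k_0/\tilde k_0)\rho^3$ plus a
multiple of $\vec d\cdot\vec\rho$. The projection of the source
in~(\ref{force}) on spin $s$ is therefore $v_w\dot n_0\,k_s'$, with
\be
 k_s=\frac12\tr\big[(1+s\hat s)\Pi\big]
    =\kappa+\frac{s|m|^2\theta'}{2\kappa\tilde k_0}\,.
\ee
This is the three dimensional result of Ref.~\cite{KPSW}.

\section{CP-violating sources}
\label{sec:sources}

The scatterings responsible for $\Gamma$ usually conserve $Q$. Following the
voltage probe construction of mesoscopic physics~\cite{Buttiker}, one enforces
this by choosing $\mu(z)$ such that the momentum integral of $C_Q$ vanishes.
By~(\ref{F}) this is a linear transport equation for $\mu$, in which $\mu'$
drives diffusion and $[\mu,\Delta]$ drives relaxation. Its inhomogeneous term
is the source,
\be
 S_Q(z)=\int\frac{dk_0\,d^2\kp}{(2\pi)^3}\,C_Q(z)\Big|_{\mu=0}\,.
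\label{SQ}
\ee

Assume that the plasma conserves CP. In the flavor basis $V$, $\Gamma$ and $Q$
are then real, and $\Omega(-k_0)=-\Omega(k_0)^*$. Complex conjugation reverses
$\hat k_z$, so the replacement $(m,k_0)\to(m^*,-k_0)$ sends
$\cD\to-\tau^3\cD^*\tau^3$. At $\mu=0$ the same rule holds for $F$, and hence
for $\delta g$. It follows that
\be
 C_Q[m^*,-k_0]=-C_Q[m,k_0]\,,\qquad S_Q[m^*]=-S_Q[m]\,.
\label{CP}
\ee
The energy integral thus selects the CP-odd part to all orders in gradients.

\subsection{Local Sources}

Refs.~\cite{PVW,Ning} find that the mass term and the collision term cancel at
first order in gradients. This agrees with~(\ref{balance}), whose CP-odd left
hand side starts at second order. It does not imply that $S_Q$ vanishes at
first order. Take a uniformly winding phase,
$\Delta(z)={\rm e}^{i\alpha zQ}\Delta(0)\,{\rm e}^{-i\alpha zQ}$, and a
constant $\mu$. Then
\be
 Y=i\,[\mu+v_w\alpha Q,\Delta]\,.
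\ee
The moving wall acts exactly as a chemical potential $v_w\alpha Q$, which is
the mechanism of spontaneous baryogenesis~\cite{CKN}. The source is
$v_w\alpha$ times the coefficient with which the mass term relaxes $Q$, and
one cannot vanish without the other. Eq.~(\ref{kinetic}) contains both this
effect and the force~(\ref{force}), so no further source should be added.

\subsection{Nonlocal Sources}

In the opposite limit of a thin wall the equations can be solved to all orders
in the masses. Let $\Delta$ jump at $z=0$ from $\Delta_s$ in the symmetric
phase to $\Delta_b$. Denote by $r_s$ and $r_b$ the constant solutions
of~(\ref{riccati}) in the two phases. As $L_w\to0$ the amplitudes remain
continuous, with $r_+(0)=r_s$ and $r_-(0)=r_b$. Just in front of the wall
Eq.~(\ref{Xeq}) gives
\be
 X_+=0\,,\qquad
 X_-=\xi\big[r_b(\Delta_b-\Delta_s)+(\Delta_b-\Delta_s)r_b^\dagger\big]\,.
\ee
Where $F=0$, Eq.~(\ref{balance}) holds for $\delta g$ alone. If
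$[Q,\Delta_s]=0$, the charge injected into the symmetric phase is therefore
\be
 \int_{-\infty}^0\!dz\,C_Q
 =\tr\Big[(Q-r_s^\dagger Qr_s)\,(1-r_br_s)^{-1}X_-
          (1-r_s^\dagger r_b^\dagger)^{-1}\Big]\,.
\label{thin}
\ee
This is a damped reflection source of the kind considered
in~\cite{HuetSather}.

For a general wall we can bound the source. Write $F$ as the difference of its
positive and negative parts, whose sum is $|F|=|\xi||\Delta'|$. Then
Eqs.~(\ref{CQ}) and~(\ref{spectral}) give
\be
 \int dz\,|C_Q|\leq\|Q\|\,{\rm Tr}\big(\Gamma G|F|G^\dagger\big)
 =\|Q\|\,|\xi|\int dy\;\tr\big[|\Delta'(y)|\,{\cal A}(y,y)\big]\,,
\label{bound1}
\ee
where ${\rm Tr}$ includes the integral over position. Setting $F=\Gamma$ and
$X_\pm=\cN_\pm$ in~(\ref{reconstruct}) shows that
\be
 {\cal A}(y,y)=Z^{-1}+(Z^{-1})^\dagger-1\,.
\label{AZ}
\ee

Suppose now that $V$ and $\Gamma$ do not depend on $k_0$. An imaginary part of
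$k_0$ only adds to $\Gamma$. By section~\ref{sec:constraint}, $r_\pm$ are then
uniform limits of analytic functions of $k_0$ in the upper half plane, so
that~(\ref{AZ}) is bounded and harmonic there. Since ${\cal A}\geq0$ and
$|\dot n_0|\leq T/(k_0^2+4T^2)$, the Poisson formula yields
\be
 \int\frac{dk_0}{2\pi}\,|\dot n_0|\,{\cal A}(y,y)
 \leq\frac14\,{\cal A}(y,y)\Big|_{k_0=2iT}\,.
\ee
At $k_0=2iT$ we may use~(\ref{ball}) with $\Gamma_0=4T$. The diagonal blocks
of $Z^{-1}$ are $(1-r_\pm r_\mp)^{-1}$. Those of ${\cal A}$ are therefore at
most $(1+x_*^2)/(1-x_*^2)=(1+\bar\Delta^2/4T^2)^{1/2}$. In each of the two
blocks $\tr|\Delta'|=2\,\tr(m'^\dagger m')^{1/2}$, and we find
\be
 \int dz\int\frac{dk_0}{2\pi}\,|C_Q|
 \leq|v_w|\,\|Q\|\Big(1+\frac{\bar\Delta^2}{4T^2}\Big)^{1/2}
     \int dz\;\tr\,(m'^\dagger m')^{1/2}\,.
\label{bound}
\ee
The damping rates, the mass splittings and the wall thickness have all dropped
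out. At a given $\kp$ no resonance can raise the integrated source above this
value, and a divergence at degeneracy as $\Gamma\to0$ can only be the artefact
of an expansion. The bound does not display the thermal suppression of large
$\kp$, so it is useful for $\kp$ up to a few $T$.

\section{Nonlocal Chargino Sources in the MSSM}
\label{sec:MSSM}

We now apply the formalism to the chargino mass matrix
\be
 m=\begin{pmatrix}M_2&u_2\\u_1&\mu_c\end{pmatrix},
\ee
where the real functions $u_{1,2}(z)$ are the Higgs fields times the weak
coupling. They vanish at $z=-\infty$ and have integrable derivatives. The wino
($a=1$) and the higgsino ($a=2$) have separate self-energies,
$\Omega_a=\omega_a+i\Gamma_a/2$, which depend on $k_0$ only. We calculate the
higgsino vector and axial sources, $Q=1$ and $Q=\rho^3$ on flavor 2, at second
order in $u_{1,2}$ and to all orders in gradients.

Let $m_1=|M_2|$, $m_2=|\mu_c|$ and $\phi=\arg(M_2\mu_c)$. After a constant
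rephasing the block of $\Delta$ which mixes the flavors is
\be
 \Delta_{12}=\Delta_{21}^\dagger
 =u_1{\rm e}^{i\phi/2}\rho^++u_2{\rm e}^{-i\phi/2}\rho^-\,,\qquad
 \rho^\pm=\frac12(\rho^1\pm i\rho^2)\,.
\ee
The unmixed propagators are $G_a(x)=h_a(x)\,b_a(x)$, with
\be
 h_a=\frac{{\rm e}^{i\kappa_a|x|}}{2i\kappa_a}\,,\qquad
 b_a=\Omega_a+{\rm sign}(x)\kappa_a\tau^3+\tau^1(\kp\rho^3+m_a\rho^1)\,,
\ee
where $\kappa_a^2=\Omega_a^2-\kp^2-m_a^2$ and $\Im\kappa_a>0$. At second order
Eq.~(\ref{split}) reads
\be
 \delta g_{22}(z,z)=\xi\!\int\! dy_1dy_2\,G_2(z\!-\!y_1)\,
  \tau^1\Delta_{21}(y_1)G_1(y_1\!-\!y_2)\tau^1\Delta_{12}'(y_2)\,
  G_2(z\!-\!y_2)^\dagger+{\rm h.c.}
\label{dg22}
\ee
By~(\ref{CP}) we need only the part odd in $\phi$. It comes from the mass term
in $G_1$, and the matrix between the two higgsino propagators becomes
\be
 -\frac{m_1\sin\phi}2\,h_1\,\tau^1\big(iI_-\rho^1+I_+\rho^2\big)\,,\qquad
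 I_\pm=u_1(y_1)u_2'(y_2)\pm u_2(y_1)u_1'(y_2)\,.
\ee
Only the $\tau^1$ component of $b_2^\dagger Qb_2$ survives the trace. It is
independent of the sign functions, and equals
$2\omega_2(\kp\rho^3+m_2\rho^1)$ for $Q=1$ and
$2\omega_2\kp+m_2\Gamma_2\rho^2$ for $Q=\rho^3$. With
$\Xi=h_2(z-y_1)h_1(y_1-y_2)h_2(z-y_2)^*$ we obtain
\bea
 C_V(z)&=&8\,\xi\,\omega_2\Gamma_2\,\Im(M_2\mu_c)
          \int dy_1dy_2\,I_-\,\Im\,\Xi\,,
\label{CV}\\
 C_A(z)&=&-4\,\xi\,\Gamma_2^2\,\Im(M_2\mu_c)\int dy_1dy_2\,I_+\,\Re\,\Xi\,.
\label{CA}
\eea
The kernels $I_-$ and $I_+$ are the nonlocal versions of the structures
$u_1u_2'-u_2u_1'$ and $(u_1u_2)'$ of Ref.~\cite{KPS}.

The charges produced per unit time and wall area, $J=\int dz\,S$, are
calculated in Appendix~\ref{app:integrals}. We define
\be
 p_a+i\gamma_a=(\Omega_a^2-m_a^2)^{1/2}\,,\quad\gamma_a>0\,,\qquad
 \zeta_\pm=\gamma_1+\gamma_2+i(p_2\pm p_1)\,,
\ee
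and $\hat u_a(p)=\int dz\,{\rm e}^{-ipz}u_a'(z)$. The results are
\bea
 J_V&=&\frac{v_w\Im(M_2\mu_c)}{\pi^3}\int dk_0\,\dot n_0
   \int_0^\infty\frac{dp}{p^2}\;\Im(\hat u_1\hat u_2^*)\;
   \Re\Big(\arctan\frac p{\zeta_-}-\arctan\frac p{\zeta_+}\Big)\,,\quad
\label{JV}\\
 J_A&=&\frac{v_w\Im(M_2\mu_c)}{4\pi^2}\,(u_1u_2)\Big|_{z=\infty}
   \int dk_0\,\dot n_0\,\frac{\Gamma_2}{\omega_2}\,
   \Im\Big(\frac1{\zeta_-}+\frac1{\zeta_+}\Big)\,.
\label{JA}
\eea
Eq.~(\ref{JA}) is a sum rule. The net axial source depends only on the Higgs
fields in the broken phase, and is the same for thin and thick walls.

For the wall used in Ref.~\cite{KPS} the integral over $p$ can be done as
well. That profile is $(u_1,u_2)=u_0\,\varphi\,(\sin\beta,\cos\beta)$, with
$\varphi=\frac12[1+\tanh(z/w)]$,
$\beta=\beta_\infty-\Delta\beta\,(1-\varphi)$ and $w=L_w/3$. At first order in
$\Delta\beta$,
\bea
 J_V&=&-\frac{v_w\Im(M_2\mu_c)\,u_0^2\,\Delta\beta}{2\pi^2}\;w
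   \int dk_0\,\dot n_0\;
   \Re\Big[\cF\Big(\frac{w\zeta_-}2\Big)-\cF\Big(\frac{w\zeta_+}2\Big)\Big]\,,
\label{JVtanh}\\
 \cF(a)&=&\Big(1-a\frac d{da}\Big)\ln\Gamma_E(a)
          +a+\frac12\ln\frac a{2\pi}-\frac12\,,
\label{formfactor}
\eea
where $\Gamma_E$ is Euler's function. The limits of this form factor are
\be
 \cF\simeq\frac1{6a}\quad(|a|\gg1)\,,\qquad\qquad
 \cF\simeq\frac12\ln\frac{\rm e}{2\pi a}\quad(|a|\ll1)\,.
\ee

The first limit gives the local source, with the resonant Lorentzian
$\Re(1/\zeta_-)$ known from Refs.~\cite{Riotto,LCR}. Near degeneracy, for
small widths and $V=0$,
\be
 p_1^2\,|\zeta_-|^2\simeq
 k_0^2\Big(\frac{\Gamma_1+\Gamma_2}2\Big)^2+\frac{(m_1^2-m_2^2)^2}4\,,
\ee
which extends the denominator of the local currents of Ref.~\cite{KPS} to
unequal damping rates. The second limit applies when both the mean free path
and the oscillation length exceed the wall thickness. There the peak of the
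resonance grows as $w\ln[1/(w\Gamma)]$, and not as $1/\Gamma$. On resonance
the local approximation must be corrected by the factor $6a\cF(a)$, with
$a=w\zeta_-/2$. For $L_w=20/T$, $\Gamma_a=T/30$ and a particle velocity of
$2/3$ one has $a=1/6$, and this factor is $0.62$.

Eqs.~(\ref{JV}--\ref{JVtanh}) are the exact second order terms in $u_{1,2}$.
Near degeneracy higher orders become important unless
$u_{1,2}\ll\Gamma_a$, and one must then solve~(\ref{riccati})
and~(\ref{kinetic}). The bound~(\ref{bound}) shows that, at each $\kp$, these
higher orders also cut off the logarithm.

\section{Discussion and Outlook}

We have reduced the Kadanoff-Baym equations for mixing fermions at a slow
planar wall to the ordinary differential equations~(\ref{riccati})
and~(\ref{kinetic}), each of which is stable in its direction of integration.
Compared with Ref.~\cite{KPS}, the damping now follows from the self-energy
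and depends on flavor and energy, diagonal and off-diagonal densities remain
fully coupled, and the wall may have any thickness. Compared with the recent
treatments~\cite{EMT,Ning}, flavor coherence and finite widths are kept
together, with no expansion in $1/(k_zL_w)$ or $1/(\Gamma L_w)$.

The sources discussed in the literature appear as different regimes of this
system. The estimate~(\ref{error}) justifies the gradient expansion above
threshold for degenerate and split masses alike, while~(\ref{bound})
and~(\ref{JVtanh}) limit what can be gained by tuning the masses to a
resonance.

We have not calculated the baryon asymmetry. For this the equations must be
coupled to the Yukawa and sphaleron reactions, and the convective term of
order $v_w\mu$, which sets the length of the diffusion tail, must be restored.
The decomposition~(\ref{split}) also holds for fast walls, which have been
studied semiclassically in~\cite{CK}, but $F$ is then nonlocal and the cross
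terms in~(\ref{reconstruct}) no longer vanish. That case, and self-energies
with an explicit dependence on $k_z$, remain open.

\appendix

\section{Error of the Truncated Gradient Expansion}
\label{app:error}

We use units in which $\kappa_0=1$, and $c$ denotes constants which depend
only on $l$, $\bar\Delta/\omega_0$ and the $c_j$.

By~(\ref{gap}) we have $\|{\rm e}^{-t\Omega}\|\leq{\rm e}^{-t\omega_0}$ for
any $\Gamma$. The inverse of $\{\Omega,\cdot\,\}$ is
$X\mapsto\int_0^\infty dt\,{\rm e}^{-t\Omega}X{\rm e}^{-t\Omega}$, and its
norm is at most $1/(2\omega_0)$. Hence
$r\mapsto\{\Omega,\cdot\,\}^{-1}(\Delta+r\Delta r)$ is a contraction of the
ball of radius $x_0=\bar\Delta/(\omega_0+\kappa_0)<1$. Its fixed point is
$r^{(0)}$. A Neumann series gives
\be
 \|\cL^{-1}\|\leq\frac1{2(\omega_0-x_0\bar\Delta)}=\frac1{2\kappa_0}\,.
\ee
We have $\cL r^{(0)\prime}=\Delta'+r^{(0)}\Delta'r^{(0)}$ and
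$(\cL^{-1})'=-\cL^{-1}\cL'\cL^{-1}$, where $\cL'$ does not contain $\Omega$.
By induction, $\partial_z^ir^{(j)}$ is a finite sum of terms built from
$\cL^{-1}$, $r^{(0)}$, $\Delta$ and derivatives of $\Delta$ of total order
$i+j$.

From now on a tilde marks quantities formed with
$\tilde r=\sum_{j\leq l}r^{(j)}$. For $L_w\geq c$ we have
$\|\tilde r\|\leq(1+x_0)/2$, so that $\tilde Z^{-1}$ and $\tilde\cN^{-1}$ are
bounded by $c$. The residual of $\tilde r$ in~(\ref{riccati}) is
\be
 E=r^{(l)\prime}+i\sum_{a,b\leq l,\;a+b>l}r^{(a)}\Delta r^{(b)}\,,\qquad
 \int dz\,\|E\|\leq cL_w^{-l}\,,
\ee
where we used~(\ref{shape}). Eq.~(\ref{Bprime}) acquires the additional term
$(0,E)$, and~(\ref{Neq}) the terms $-E\tilde r^\dagger-\tilde rE^\dagger$. The
argument leading to~(\ref{Ubound}) now gives
$\partial_y\tilde P\geq-c\|E\|\tilde P$. Therefore $\|\tilde U\|\leq c$, and
the kernel $\tilde G$ defined by~(\ref{G}) obeys
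$\|\tilde G(z,y)\|\leq c$, however small $\Gamma$ is.

For the exact solution $\psi=G\eta$, the components of $\tilde Z\psi$ satisfy
\be
 \pm\,\tilde a_\pm'=i\tilde K_\pm\tilde a_\pm-i\tilde B_\pm\eta
                    -E_\pm\psi_\mp\,,
\ee
and they vanish at infinity. Integrating from $\mp\infty$ we find
\be
 \|G(z,y)-\tilde G(z,y)\|
 \leq c\int dx\,\big(\|E_+(x)\|+\|E_-(x)\|\big)\|G(x,y)\|
 \leq cL_w^{-l}\sup\|G\|\,.
\ee
The supremum is finite by~(\ref{G}). For $L_w\geq c$ it follows that
$\sup\|G\|\leq2\sup\|\tilde G\|\leq c$, and hence
$\|G-\tilde G\|\leq cL_w^{-l}$ for all $z$ and $y$. Inserting this in
$\delta g-\delta g_l=\int dy\,(GFG^\dagger-\tilde GF\tilde G^\dagger)$
proves~(\ref{error}).

\section{Integrals for the Chargino Sources}
\label{app:integrals}

The Fourier transform of $h_a$ is $1/(\kappa_a^2-k_z^2)$, and
$\Im\kappa_a^2=\omega_a\Gamma_a$. In terms of the even function
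$A_a(x)=-2\Im h_a(x)$ this implies
\be
 \int dz\,h_2(z-y_1)h_2(z-y_2)^*=\frac{A_2(y_1-y_2)}{2\omega_2\Gamma_2}\,.
\ee
Eqs.~(\ref{CV}--\ref{CA}) then give
\bea
 \int dz\,C_V&=&-2\xi\,\Im(M_2\mu_c)\int dy_1dy_2\,I_-\,A_1A_2\,,
\label{intCV}\\
 \int dz\,C_A&=&-2\xi\,\frac{\Gamma_2}{\omega_2}\,\Im(M_2\mu_c)
                \int dy_1dy_2\,I_+\,A_2\,\Re h_1\,.
\label{intCA}
\eea
Let $\chi(y_1-y_2)$ be an even kernel with Fourier transform $\hat\chi$.
Writing $u_a(y_1)=\int_{-\infty}^{y_1}u_a'$, we find
\bea
 \int dy_1dy_2\,I_-\chi
 &=&\int dt\,dy_2\,u_1'(t)u_2'(y_2)\int_{t-y_2}^{y_2-t}\!dx\,\chi(x)
  =\frac2\pi\int_0^\infty\frac{dp}p\,\hat\chi(p)\,\Im(\hat u_1\hat u_2^*)\,,
\nn\\
 \int dy_1dy_2\,I_+\chi&=&\hat\chi(0)\,(u_1u_2)\big|_{z=\infty}\,.
\eea
The integral over $d^2\kp/(2\pi)^2$ turns $\hat\chi$ into a three dimensional
convolution. We evaluate it in position space, where $h_a$ corresponds to
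$-{\rm e}^{(ip_a-\gamma_a)R}/(4\pi R)$. With $\gamma=\gamma_1+\gamma_2$,
\bea
 \int\frac{d^2\kp}{(2\pi)^2}\,\widehat{A_1A_2}(p)
 &=&\frac1{\pi p}\int_0^\infty\frac{dR}R\,{\rm e}^{-\gamma R}
     \sin pR\,\sin p_1R\,\sin p_2R
\nn\\
 &=&\frac1{2\pi p}\,
     \Re\Big(\arctan\frac p{\zeta_-}-\arctan\frac p{\zeta_+}\Big)\,,
\\
 \int\frac{d^2\kp}{(2\pi)^2}\int dx\,A_2\,\Re h_1
 &=&-\frac1{2\pi}\int_0^\infty dR\,{\rm e}^{-\gamma R}\sin p_2R\,\cos p_1R
\nn\\
 &=&\frac1{4\pi}\,\Im\Big(\frac1{\zeta_-}+\frac1{\zeta_+}\Big)\,.
\eea
Together with~(\ref{intCV}--\ref{intCA}) this yields~(\ref{JV})
and~(\ref{JA}).

The product $\Im(\hat u_1\hat u_2^*)$ is unchanged by a constant shift of
$\beta$, so for the tanh wall we may set $\beta_\infty=0$. At first order in
$\Delta\beta$ we then have $u_2=u_0\varphi$ and
$u_1=-u_0\Delta\beta\,w\varphi'/2$, and thus
\be
 \Im(\hat u_1\hat u_2^*)=-u_0^2\,\Delta\beta\;t\,
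    \Big(\frac{\pi t}{\sinh\pi t}\Big)^2\,,\qquad t=\frac{pw}2\,.
\ee
Eq.~(\ref{JV}) takes the form~(\ref{JVtanh}) with
\be
 \cF(a)=\pi\int_0^\infty dt\,\frac{t\,\arctan(t/a)}{\sinh^2\pi t}\,,\qquad
 \Re\,a>0\,.
\ee
Binet's formula for $\psi_E=d\ln\Gamma_E/da$ reads
\be
 \psi_E(a)=\ln a-\frac1{2a}
  -\int_0^\infty\frac{2t\,dt}{(t^2+a^2)({\rm e}^{2\pi t}-1)}\,.
\ee
We differentiate it with respect to $a$ and integrate by parts in $t$. This
gives
\be
 \frac{d\cF}{da}=-\pi\int_0^\infty\frac{t^2\,dt}{(t^2+a^2)\sinh^2\pi t}
 =1+\frac1{2a}-a\,\frac{d\psi_E}{da}\,.
\ee
Integration with $\cF(\infty)=0$ and Stirling's formula lead
to~(\ref{formfactor}).

\end{document}
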